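\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\dmin}{d_{\min}}
\newcommand{\ev}{\mathrm{ev}}

\title{Degrees in Quantum Schubert Calculus and the Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The smallest power of $q$ in a quantum product of two Schubert classes is
known for every flag variety $G/P$. We give a necessary and sufficient
condition, valid for every $G/P$, for an arbitrary power $q^d$ to occur. It
is stated in terms of an affine weak order and multiplication by the point
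class. We also prove a conjecture of Yong on the nesting of terms of
consecutive degrees, and classify the flag varieties for which the occurring
degrees never have gaps.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $X=G/P$ be a flag variety, where $G$ is a simple, simply connected complex
group and $P$ contains a Borel subgroup $B$. Write $\alpha_1,\dots,\alpha_r$
for the simple roots, $\omega_i$ for the fundamental weights, $\theta$ for the
highest root, $W$ for the Weyl group and $Q^\vee$ for the coroot lattice. Let
$R_X$ be the set of positive roots that are not roots of the Levi subgroup of
$P$. The \emph{Schubert classes} $\sigma_w=[\overline{B^-wP/P}]$ form a basis
of $\mathrm H^*(X,\Z)$ indexed by the cosets $wW_P$. We allow $w$ to be any
representative of its coset, write $\ell(w)$ for the codimension of
$\sigma_w$, and compare cosets in the Bruhat order. The class dual to
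$\sigma_w$ is $\sigma_{w^\vee}$, where $w^\vee=w_0w$.

The group $\mathrm H_2(X,\Z)$ is the quotient of $Q^\vee$ by the coroots of
the Levi subgroup, and we use the same symbol for an element of $Q^\vee$ and
its image. The \emph{line classes} $\alpha_i^\vee$, for $\alpha_i\in R_X$,
form a basis, and we order $\mathrm H_2(X,\Z)$ coordinatewise. In the small
quantum cohomology ring,
\[
\sigma_u*\sigma_v=\sum_{d\ge0}\sum_{w}
\langle\sigma_u,\sigma_v,\sigma_{w^\vee}\rangle_d\;q^d\sigma_w ,
\]
where the coefficients are Gromov--Witten invariants and are nonnegative. We
invert the quantum parameters, so that the ring has the basis
\[
\cB=\{q^d\sigma_w : d\in \mathrm H_2(X,\Z),\ w\in W/W_P\}.
\]
It is graded by $|q^d\sigma_w|=\langle\kappa,d\rangle+\ell(w)$, where $\kappa$
is the sum of the roots in $R_X$. If $q^d\sigma_w$ has nonzero coefficient in
a product $\Pi$, we call it a \emph{term} of $\Pi$, and we call $d$ a
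\emph{degree} of $\Pi$.

Fulton and Woodward \cite{FW} proved that $\sigma_u*\sigma_v\ne0$ and found its
minimal degrees. There is only one minimal degree, denoted $\dmin$
\cite{Pos2,BCLM}. For Grassmannians, Yong \cite{Yong} showed that $\dmin$ is
also the least degree present in the rim hook formula of \cite{BCF} before any
cancellation. He asked for the largest degree, and made two conjectures: that
the degrees fill an interval, and that terms of consecutive degrees are nested.
Postnikov \cite{Pos1} found the largest degree and proved the first conjecture.
He also described the degrees for complete flags of type A by means of paths
\cite{Pos2}. Buch, Chaput, Mihalcea and Perrin \cite[\S1.2]{BCMP2} extended
the interval theorem to cominuscule varieties. There $\pt*\sigma_v$ has a
single term, and $d$ is a degree of $\sigma_u*\sigma_v$ exactly when
$q^d\sigma_{u^\vee}$ lies between $\sigma_v$ and that term, in an order
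defined by connecting curves. They also observed that the degrees need not form
a convex set for $Fl(6)$.

To treat all flag varieties we use a different order. Put $\alpha_0=-\theta$
and $s_0=s_\theta$. For $a=q^d\sigma_w$ and $0\le i\le r$, define
\begin{equation}\label{step}
s_ia=q^{\,d+\delta_{i0}\beta^\vee}\sigma_{s_iw},
\qquad\text{where }\beta=w^{-1}\alpha_i .
\end{equation}
This is an involution of $\cB$, and it fixes $a$ unless $\pm\beta\in R_X$.
Write $a\to s_ia$ if $\beta\in R_X$. The \emph{weak order} $\preceq$ on $\cB$
is the reflexive and transitive closure of these arrows. They are the edges of
the parabolic quantum Bruhat graph that come from left multiplication by simple
affine reflections (see \cite{LNSSS}). For a Grassmannian, an arrow adds one
box to a cylindric shape of \cite{Pos1}.

\begin{theorem}\label{main}
Let $X$ be any flag variety. Then $d$ is a degree of $\sigma_u*\sigma_v$ if and
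only if $d\ge\dmin$ and $q^d\sigma_{u^\vee}\preceq z$ for some term $z$ of
$\pt*\sigma_v$.
\end{theorem}

Thus multiplication by the point class determines the degrees of all products
of two Schubert classes. Our second result concerns individual terms, and
allows any number of factors.

\begin{theorem}\label{descent}
Let $q^d\sigma_w$ be a term of a product $\Pi$ of Schubert classes, and let
$\xi\in Q^\vee$ be dominant. If $d-\xi\ge d'$ for some degree $d'$ of $\Pi$,
then $\Pi$ has a term $q^{d-\xi}\sigma_{w'}$ with $w'\ge w$.
\end{theorem}

For a Grassmannian, the dominant coroot $\theta^\vee$ is the line class. Taking
$\xi=\theta^\vee$ gives the following.

\begin{corollary}\label{grass}
Let $q^d\sigma_\nu$ be a term of a product of Schubert classes on a
Grassmannian. If $d$ is not the smallest degree, then the product has a term
$q^{d-1}\sigma_\tau$ with $\tau\supseteq\nu$.
\end{corollary}

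The case of two factors is Yong's second conjecture
\cite[Conjecture~3.3]{Yong}, of which we know no earlier
proof.\footnote{The conjecture is printed with
$\langle\lambda,\mu,\nu\rangle_d$ and $\langle\lambda,\mu,\alpha\rangle_{d-1}$,
where $\alpha\supseteq\nu$. For dimension reasons the third arguments must be
read as $\nu^\vee$ and $\alpha^\vee$.}
It sharpens his theorem on the rim hook formula. That theorem says that some
core survives the cancellations in the lowest degree present. By
Corollary~\ref{grass}, every surviving core is contained in a core that
survives in the lowest degree, through a chain of surviving cores, one in each
degree in between.

We can also say exactly how far the two conjectures extend. Recall that $X$ is
\emph{adjoint} if $P$ is the stabilizer of the highest root space.

\begin{theorem}\label{class}
The following are equivalent:
\begin{itemize}
\item[{\rm(I)}] for all $u,v$, if $d'\le e\le d$ and $d',d$ are degrees of
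$\sigma_u*\sigma_v$, then so is $e$;
\item[{\rm(II)}] for every product $\Pi$ of Schubert classes, every term
$q^d\sigma_w$ and every degree $d'$ of $\Pi$, and every $e$ with
$d'\le e\le d$, there is a term $q^e\sigma_{w'}$ of $\Pi$ with $w'\ge w$;
\item[{\rm(III)}] $\theta^\vee$ is a line class, or $X$ is adjoint.
\end{itemize}
If $\mathrm H_2(X,\Z)=\Z$, then consecutive degrees of a product differ by at
most the integer $\theta^\vee$. This bound is attained unless $X$ is adjoint or
a projective space.
\end{theorem}

The varieties on which $\theta^\vee$ is a line class are the cominuscule ones,
all symplectic Grassmannians $IG(k,2n)$, and $F_4/P_4$ (Bourbaki numbering).
So the interval property holds on $IG(k,2n)$. It fails on $OG(k,n)$ for
$3\le k<n/2-1$, and $E_8/P_4$ has consecutive degrees that differ by $6$. In
particular the order of \cite{BCMP2} cannot replace $\preceq$ in
Theorem~\ref{main}, since it would force (I). Section~3 contains a substitute
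for (I) that holds on every $G/P$: each degree is reached from $\dmin$ by
adding positive coroots one at a time, passing only through degrees of the
product.

The three theorems will be deduced from the next one. For $a=q^d\sigma_w$, put
$a^\vee=q^{-d}\sigma_{w^\vee}$. Write $a\preceq\Pi$ if $a\preceq z$ for some
term $z$ of $\Pi$.

\begin{theorem}\label{key}
Let $\Pi$ be a product of Schubert classes.
\begin{itemize}
\item[{\rm(i)}] For $a,b\in\cB$, we have $a^\vee\preceq\Pi*b$ if and only if
$b^\vee\preceq\Pi*a$.
\item[{\rm(ii)}] If $q^d\sigma_w\preceq\Pi$, and $d\ge d'$ for some degree $d'$
of $\Pi$, then $\Pi$ has a term $q^d\sigma_{w'}$ with $w'\ge w$.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{key} in Section~2, using the stacks of parabolic bundles
with which Belkale and Kumar \cite{BKu} study quantum cohomology. The idea that
tightening a Schubert condition by a \emph{simple} reflection cuts out a locus
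of codimension exactly one comes from work of Belkale and Kiers
\cite{Bel,BKi1,BKi2} on eigenvalue problems, where it is applied to invariants
equal to $1$. We apply it to loci of any codimension, so that it can be
iterated in both directions.

Here are the combinatorial facts that we need. Multiplication by $q^d$
preserves $\preceq$. A reduced word for the shortest element of $wW_P$ gives
$q^d\preceq q^d\sigma_w$. The map $a\mapsto a^\vee$ reverses arrows, because
$-w_0$ permutes $\alpha_1,\dots,\alpha_r$ and fixes $\alpha_0$.

Next, $\ell(w)$ is the number of negative roots in $wR_X$. For a root $\gamma$,
the reflection $s_\theta$ changes the sign of $\gamma$ exactly when
$\langle\gamma,\theta^\vee\rangle\ne0$. This pairing then has the sign of
$\gamma$, and it equals $\pm1$ unless $\gamma=\pm\theta$. Summing over
$\gamma\in wR_X$ gives
\begin{equation}\label{length}
\ell(s_\theta w)-\ell(w)
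=\langle\kappa,w^{-1}\theta^\vee\rangle-\varepsilon(w^{-1}\theta),
\end{equation}
where $\varepsilon$ is $\pm1$ on $\pm R_X$ and $0$ on the other roots. Hence
$a\to s_ia$ implies $|s_ia|=|a|+1$ for $i=0$, as it clearly does for $i\ge1$.

\begin{lemma}\label{alcove}
If $\xi\in Q^\vee$ is dominant, then $a\preceq q^\xi a$ for all $a\in\cB$.
\end{lemma}

\begin{proof}
Let $A_0\subset Q^\vee\otimes\mathbb R$ be the alcove defined by
$\alpha_i(x)+\delta_{i0}>0$ for $0\le i\le r$. Every alcove is uniquely of the
form $A=-\eta+w^{-1}A_0$ with $\eta\in Q^\vee$ and $w\in W$. Give it the label
$q^\eta\sigma_w$. Every element of $\cB$ is a label. If $A$ has label $a$, then
its neighbor across the $i$th wall has label $s_ia$, and the root
$\beta=w^{-1}\alpha_i$ decreases as that wall is crossed.

Follow the segment from a general point $x$ of $A$ to $x-\xi$. It crosses one
wall at a time and ends in the alcove $A-\xi$, whose label is $q^\xi a$. At
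each crossing $\langle\beta,\xi\rangle>0$, so $\beta$ is a positive root. Thus
the label either follows an arrow or is unchanged.
\end{proof}

The quantum Chevalley formula \cite[Theorem~10.1]{FW} states that, for
$\alpha_i\in R_X$,
\begin{equation}\label{chev}
\sigma_{s_i}*\sigma_w=\sum_{\beta\in R_X}\langle\omega_i,\beta^\vee\rangle
\bigl(\sigma_{ws_\beta}+q^{\beta^\vee}\sigma_{ws_\beta}\bigr),
\end{equation}
where one keeps only the summands $a\in\cB$ with $|a|=\ell(w)+1$.

\begin{lemma}\label{gap}
Suppose that $\alpha_i\in R_X$ and $\langle\alpha_i,\theta^\vee\rangle=0$. Then
the degrees of $\sigma_{s_i}*\sigma_{s_\theta}$ are exactly $0$ and
$\theta^\vee$.
\end{lemma}

\begin{proof}
By (\ref{length}), $\ell(s_\theta)=\langle\kappa,\theta^\vee\rangle-1$ and
$\ell(s_\theta s_i)=\langle\kappa,\theta^\vee\rangle$. So $\beta=\alpha_i$ and
$\beta=\theta$ contribute the degrees $0$ and $\theta^\vee$ to (\ref{chev}).

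Suppose that some $\beta\ne\theta$ contributes a term
$q^{\beta^\vee}\sigma_{s_\theta s_\beta}$. Since
$\langle\kappa,\beta^\vee\rangle\ge2$, we have
$\ell(s_\theta s_\beta)<\ell(s_\theta)$, so $s_\theta\beta$ is negative. Hence
$\langle\beta,\theta^\vee\rangle=1$ and
$s_\beta\theta^\vee=\theta^\vee-\beta^\vee$. The grading requires
$\ell(s_\theta s_\beta)=\langle\kappa,\theta^\vee-\beta^\vee\rangle$. Comparing
with (\ref{length}) for $w=s_\beta$ gives $\ell(s_\beta)\le1$. Thus
$s_\beta W_P=s_jW_P$ for some $j\ge1$. Applying both sides to $\omega_i$ gives
$\langle\omega_i,\beta^\vee\rangle\beta=\delta_{ij}\alpha_j$. The left side is
nonzero, so $\beta=\alpha_i$. This contradicts
$\langle\beta,\theta^\vee\rangle=1$.
\end{proof}

\noindent\emph{Proof of Theorems~\ref{main} and \ref{descent}.}
If $d$ is a degree of $\sigma_u*\sigma_v$, then $d\ge\dmin$ and
$q^d\preceq\sigma_u*\sigma_v$. The converse is Theorem~\ref{key}(ii) with
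$w=1$. Now apply Theorem~\ref{key}(i) with $\Pi=\sigma_v$, $a=q^{-d}\pt$ and
$b=\sigma_u$. It shows that $q^d\preceq\sigma_u*\sigma_v$ is equivalent to
$q^d\sigma_{u^\vee}\preceq\pt*\sigma_v$. This proves Theorem~\ref{main}.

In the situation of Theorem~\ref{descent}, Lemma~\ref{alcove} gives
$q^{d-\xi}\sigma_w\preceq\Pi$, so Theorem~\ref{key}(ii) applies.\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{class}.}
Clearly (II) implies (I).

Assume (III). If $\theta^\vee$ is a line class, then $\mathrm H_2(X,\Z)=\Z$,
since $\theta^\vee$ involves every simple coroot. Then (II) is
Theorem~\ref{descent} with $\xi=(d-e)\theta^\vee$.

If $X$ is adjoint of dimension $N$, then $\gamma\mapsto\theta-\gamma$ permutes
$R_X\setminus\{\theta\}$, so $\kappa=\frac{N+1}2\theta$. Thus $\kappa$ exceeds
$N/2$ on every line class. Let $q^d\sigma_w$ and $q^{d'}\sigma_{w'}$ be terms
of $\Pi$ with $d'<d$. Since
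$\langle\kappa,d-d'\rangle=\ell(w')-\ell(w)\le N$, the difference $d-d'$ is a
line class. So $e$ is $d$ or $d'$. Moreover $\ell(w)+\ell(w'^\vee)<N/2$, so the
nonzero product $\sigma_w*\sigma_{w'^\vee}$ equals the cup product. This gives
$w\le w'$ and proves (II).

Now suppose that $X$ is neither adjoint nor a projective space. There is just
one simple root not orthogonal to $\theta$, except in type $A_r$ with $r\ge2$,
where there are two, $\alpha_1$ and $\alpha_r$. It follows that some
$\alpha_i\in R_X$ is orthogonal to $\theta$. Lemma~\ref{gap} then gives a
product whose degrees are $0$ and $\theta^\vee$. If (III) fails, then $X$ is of
this kind and $0<\alpha_i^\vee<\theta^\vee$, so (I) fails.

Finally, let $\mathrm H_2(X,\Z)=\Z$, and let $d$ be a degree of $\Pi$ exceeding
the smallest degree $d'$. By Theorem~\ref{descent},
$\max(d-\theta^\vee,d')$ is a degree. This is the asserted bound, and the
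product in the previous paragraph attains it.\qed

\section{Proof of Theorem~\ref{key}}

Fix $m\ge3$ distinct points $p_1,\dots,p_m\in\PP^1$. Let $\cN$ be the stack of
principal $G$-bundles $E$ on $\PP^1$ with flags $F_j\in E_{p_j}/B^-$. It is
smooth and irreducible, of dimension $m\dim G/B-\dim G$. The locus where $E$ is
trivial is the dense open substack $(G/B^-)^m/G$.

Let $\ba=(a_1,\dots,a_m)\in\cB^m$. Write $a_j=q^{e_j}\sigma_{w_j}$ and
$d=-\sum e_j$. A section $f$ of $E/P$ has \emph{type} $\ba$ if it has degree
$d$ and each $f(p_j)$ lies in the Schubert cell of index $w_j$ defined by
$F_j$. Let $\cM(\ba)$ be the stack of triples $(E,F_\bullet,f)$ with $f$ of
type $\ba$.

The stack of $P$-bundles on $\PP^1$ of degree $d$ is nonempty and smooth, of
dimension $\langle\kappa,d\rangle-\dim P$. It is connected: every $P$-bundle
degenerates to a bundle for the Levi subgroup $L$, and the components of the
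stack of $L$-bundles are indexed by $\pi_1(L)=\mathrm H_2(X,\Z)$ (see
\cite{BKu,Hof}). The stack $\cM(\ba)$ is a fiber bundle over it, whose fiber is
a product of $P$-orbits in $G/B^-$ of codimensions $\ell(w_j)$. Hence
$\cM(\ba)$ is irreducible, and
\[
\dim\cM(\ba)-\dim\cN=\dim X-\textstyle\sum_j|a_j| .
\]
Let $\Omega(\ba)\subseteq\cN$ be the closure of the image of $\cM(\ba)$. It is
irreducible. Define
\[
c(\ba)=\operatorname{codim}\Omega(\ba),\qquad
h(\ba)=c(\ba)+\dim X-\textstyle\sum_j|a_j| .
\]
Then $h(\ba)=\dim\cM(\ba)-\dim\Omega(\ba)$. Since $\cM(\ba)\to\cN$ is
representable, $h(\ba)\ge0$.

\begin{lemma}\label{count}
\begin{itemize}
\item[{\rm(a)}] We have $c(\ba)=h(\ba)=0$ if and only if $a_j^\vee$ is a term
of the product of the $a_k$ with $k\ne j$. This holds for each $j$.
\item[{\rm(b)}] If $c(\ba)=0$, then $c$ remains $0$ when $a_j$ is replaced by
$q^{e_j-e}$ for any $e\ge0$.
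\end{itemize}
\end{lemma}

\begin{proof}
Restrict to trivial bundles. We see that $c(\ba)=0$ if and only if, for general
flags, some map $f:\PP^1\to X$ of degree $d$ sends every $p_j$ into the
prescribed cell. When $\sum|a_j|=\dim X$, the number of such maps is the
coefficient of $q^d\pt$ in $\sigma_{w_1}*\dots*\sigma_{w_m}$
\cite[\S10]{FP}. By duality this is the coefficient of $a_j^\vee$ in the
product of the other $a_k$, which proves (a).

For (b), replacing $w_j$ by $1$ clearly keeps $c=0$. It remains to raise the
degree from $d$ to $d+e$. Given a map $f$ as above, attach a tree of rational
curves of degree $e$ at an unmarked point. This gives a stable map to
$\PP^1\times X$ of degree $(1,d+e)$. Stable maps with irreducible domain are
dense \cite[Theorem~3]{FP}, so there are maps $f_n:\PP^1\to X$ of degree $d+e$
with $f_n(p_k)\to f(p_k)$ for all $k$. Move each flag by elements of $G$ that
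tend to the identity and carry $f(p_k)$ to $f_n(p_k)$. Then the maps $f_n$
satisfy the same Schubert conditions as $f$. So a general tuple of flags lies
in the new locus $\Omega$.
\end{proof}

We now fix $j$ and modify bundles at $p_j$. Let $t$ be a local coordinate
there, let $K=\C((t))$, and let $J\subset G(\C[[t]])$ be the preimage of $B^-$.
For $0\le i\le r$, the root subgroups $U_{\alpha_i}(t^{-\delta_{i0}}\C)$ and
$U_{-\alpha_i}(t^{\delta_{i0}}\C)$ generate a copy of $SL_2$ in $G(K)$. Let
$n_i$ represent the nontrivial element of its Weyl group. This $SL_2$ and $J$
generate a minimal parahoric subgroup $J_i$. The quotient $J_i/J\cong\PP^1$
consists of $n_iJ$ and the cosets $xJ$ with
$x\in U_{\alpha_i}(t^{-\delta_{i0}}\C)$.

Replacing the level structure $J$ by $J_i$ defines a smooth algebraic stack
$\cN_i$ and a $\PP^1$-bundle $\pi_i:\cN\to\cN_i$ (see \cite{Hei}). The fiber
through $(E,F_\bullet)$ is obtained as follows. Trivialize $E$ on the formal
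disc at $p_j$ so that $F_j$ is the base point, and reglue along the punctured
disc by the elements $g\in J_i$. Call a subset of $\cN$ \emph{$i$-saturated}
if it is a union of fibers of $\pi_i$. Let $s_i\ba$ be the result of replacing
$a_j$ by $s_ia_j$.

\begin{lemma}\label{hecke}
\begin{itemize}
\item[{\rm(a)}] If $a_j\to s_ia_j$, then $h(s_i\ba)\le h(\ba)$.
\item[{\rm(b)}] If $\Omega(\ba)$ is not $i$-saturated, then $s_ia_j\to a_j$,
and we have $h(s_i\ba)=h(\ba)$ and $c(s_i\ba)=c(\ba)-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $w=w_j$ and $\beta=w^{-1}\alpha_i$. Let $(E,F_\bullet,f)$ be a point of
$\cM(\ba)$. As $G(\C[[t]])$ acts transitively on $X(\C[[t]])$, we can choose
the trivialization so that $F_j$ is the base point and $f$ is the constant
$wP$. Regluing by $g$ changes nothing away from $p_j$. So $f$ extends uniquely
to a section for the new bundle, given near $p_j$ by $g^{-1}wP$. We compute its
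type.

Let $\omega$ be a dominant character of $P$. Then $f$ defines a line subbundle
of $E\times^GV(\omega)$ of degree $-\langle\omega,d\rangle$. Near $p_j$ it is
spanned by an extremal vector $\mathsf v$ of weight $w\omega$. If
$g^{-1}\mathsf v$ has order $k$ in $t$, regluing raises the degree of this
subbundle by $k$. The vector $n_i^{-1}\mathsf v$ is
$t^{\delta_{i0}\langle\omega,\beta^\vee\rangle}$ times an extremal vector of
weight $s_iw\omega$. Hence at the point $n_iJ$ the degree of $f$ becomes
$d-\delta_{i0}\beta^\vee$ and its cell at $p_j$ has index $s_iw$. By
(\ref{step}), its type there is $s_i\ba$. If $-\beta\notin R_X$, then
$\langle w\omega,\alpha_i^\vee\rangle\ge0$, so $U_{\alpha_i}$ fixes
$\mathsf v$. In that case $f$ still has type $\ba$ at every other point of the
fiber.

If $\beta$ is a root of the Levi subgroup, then $s_i\ba=\ba$. The image of
$\cM(\ba)$ is then $i$-saturated, and so is its closure, because $\pi_i$ is
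open.

Suppose that $\beta\in R_X$. The computation at $n_iJ$, applied to both $\ba$
and $s_i\ba$, shows that $\cM(\ba)$ and $\cM(s_i\ba)$ have the same image in
$\cN_i$. Also, the image of $\cM(\ba)$ in $\cN$ is dense in each fiber of
$\pi_i$ that it meets. Since $\pi_i$ is open and closed, taking closures gives
\[
\Omega(\ba)=\pi_i^{-1}\bigl(\pi_i(\Omega(s_i\ba))\bigr).
\]
So $\Omega(\ba)$ is $i$-saturated. It equals $\Omega(s_i\ba)$ if the latter is
$i$-saturated. Otherwise, by irreducibility, its dimension is larger by exactly
one. As $|s_ia_j|=|a_j|+1$, we get $h(s_i\ba)=h(\ba)-1$ in the first case and
$h(s_i\ba)=h(\ba)$ in the second. This proves (a).

If $\Omega(\ba)$ is not $i$-saturated, then the last two paragraphs force
$-\beta\in R_X$, that is, $s_ia_j\to a_j$. Now (b) follows by applying the last
paragraph to $s_i\ba$.
\end{proof}

\begin{lemma}\label{saturated}
\begin{itemize}
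\item[{\rm(a)}] If $\Omega(\ba)$ is $i$-saturated for all $0\le i\le r$, then
$c(\ba)=0$.
\item[{\rm(b)}] If $\Omega(\ba)$ is $i$-saturated for all $1\le i\le r$, then
$c(\ba)\le c(\ba^\circ)$, where $\ba^\circ$ is obtained by replacing $a_j$ by
$q^{e_j}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $G$ is simply connected, $J_0,\dots,J_r$ generate $G(K)$. So the
nonempty set $\Omega(\ba)$ is stable under all regluings at $p_j$. Every
$G$-bundle is trivial on $\PP^1\setminus\{p_j\}=\operatorname{Spec}\C[z]$. The
group $G(\C[z])$ acts transitively on the tuples of flags at the other marked
points, by polynomial interpolation in root subgroups. Hence any two points of
$\cN$ differ by a regluing at $p_j$, and $\Omega(\ba)=\cN$.

(b) The groups $J_1,\dots,J_r$ generate $G(\C[[t]])$, so $\Omega(\ba)$ is
stable under arbitrary changes of the flag $F_j$. A section of type
$\ba^\circ$ acquires type $\ba$ after a suitable change of $F_j$. Therefore
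$\Omega(\ba^\circ)\subseteq\Omega(\ba)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{key}.}
We claim that, for each $j$,
\begin{equation}\label{claim}
h(\ba)=0\quad\Longleftrightarrow\quad
a_j^\vee\preceq a_1*\dots*\widehat{a_j}*\dots*a_m .
\end{equation}
Suppose that $a_j^\vee\preceq z$, where $z$ is a term of this product. By
Lemma~\ref{count}(a), $h$ vanishes when the $j$th entry is $z^\vee$. Since
$z^\vee\preceq a_j$, Lemma~\ref{hecke}(a) gives $h(\ba)\le0$, and so
$h(\ba)=0$.

Conversely, suppose that $h(\ba)=0$. As long as $c>0$,
Lemmas~\ref{saturated}(a) and \ref{hecke}(b) let us move the $j$th entry
backwards along an arrow, lowering $c$ and keeping $h=0$. We arrive at an entry
$y\preceq a_j$ for which $c=h=0$. By Lemma~\ref{count}(a), $y^\vee$ is a term
of the product, and $a_j^\vee\preceq y^\vee$. This proves (\ref{claim}).

For (i), let $\ba$ consist of the factors of $\Pi$ followed by $a$ and $b$. By
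(\ref{claim}), both conditions are equivalent to $h(\ba)=0$.

For (ii), write $\Pi=a_1*\dots*a_{m-1}$, inserting a factor $1$ if necessary,
and take $j=m$. Regard $c$ and $h$ as functions of the last entry. Since $d'$
is a degree of $\Pi$ and $d\ge d'$, Lemma~\ref{count} gives $c(q^{-d})=0$. By
(\ref{claim}), $h(q^{-d}\sigma_{w^\vee})=0$. Lower $c$ as before, now using
Lemma~\ref{saturated}(b). It provides an index $i\ge1$ at every step, so the
power of $q$ does not change. We arrive at an entry $q^{-d}\sigma_x$ with
$x\le w^\vee$ and $c=h=0$. Then $q^d\sigma_{x^\vee}$ is a term of $\Pi$, and
$x^\vee\ge w$.\qed

\section{An Upper Bound, Coroot Steps and Open Problems}

Arrows never decrease the power of $q$. So Theorem~\ref{main} has the following
consequence.

\begin{corollary}\label{upper}
Every degree of $\sigma_u*\sigma_v$ is bounded above by a degree of
$\pt*\sigma_v$.
\end{corollary}

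On a Grassmannian, the only degree of $\pt*\sigma_\mu$ is the side of the
largest square in $\mu$. Thus Corollary~\ref{upper} extends
\cite[Proposition~3.1]{Yong} to all flag varieties.

Theorem~\ref{descent} says nothing about a degree $d$ if no nonzero dominant
$\xi$ satisfies $d-\xi\ge\dmin$. The next result covers all degrees.

\begin{theorem}\label{coroot}
Let $d$ be a degree of $\sigma_u*\sigma_v$, and let $\alpha_i\in R_X$ satisfy
$\langle\omega_i,d-\dmin\rangle>0$. Then there is a root $\beta\in R_X$ with
$\langle\omega_i,\beta^\vee\rangle>0$ such that $d-\beta^\vee$ is a degree of
$\sigma_u*\sigma_v$.
\end{theorem}

\begin{proof}
Let $M\subseteq\overline M_{0,3}(X,d)$ be the variety of stable maps that send
the first two marked points to opposite Schubert varieties of classes
$\sigma_u$ and $\sigma_v$. It is irreducible and normal
\cite[Corollary~3.3]{BCMP1}. The coefficient of $q^d$ in $\sigma_u*\sigma_v$ is
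$(\ev_3)_*[M]$, so $\ev_3:M\to X$ is generically finite onto its image.

For $e>0$, let $\Delta_e\subset M$ be the locus where the domain splits into a
part of degree $d-e$ carrying the first two marked points and a part of degree
$e$ carrying the third. (For cominuscule $X$ and $e=1$, this locus is studied
in \cite{BCMP2}.) By Kleiman's transversality theorem, $\Delta_e$ is empty or
of pure codimension one. Let $Z$ be the union of the $\Delta_e$ with
$\langle\omega_i,e\rangle>0$. It is not empty, because a tree of degree
$d-\dmin$ can be attached to a curve of degree $\dmin$ joining the two Schubert
varieties.

Let $V=V(\omega_i)$, and let $H$ be the pullback of $\mathcal O(1)$ under
$M\to X\to\PP(V)$. Each domain curve has a unique map of degree one to $\PP^1$
that sends the marked points to $0,\infty,1$. By Givental's lemma
(\cite{Giv}; see also \cite[Lemma~2.6]{LLY}), we obtain a morphism
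\[
M\longrightarrow\PP\bigl(V\otimes\C[z]_{\le\langle\omega_i,d\rangle}\bigr).
\]
It sends a stable map to the polynomial vector that describes its parametrized
component, multiplied by $(z-z_0)^{\langle\omega_i,e\rangle}$ for each tree of
degree $e$ attached at a finite point $z_0$. Let $\mathcal L$ be the pullback
of $\mathcal O(1)$, which is nef.

Evaluation at $z=1$ gives a map $\mathcal L^{-1}\to V\otimes\mathcal O_M$ that
vanishes exactly on $Z$. It factors through the subbundle $H^{-1}$, since it
does so on the dense open set $M\setminus Z$. Hence
$\mathcal L=H\otimes\mathcal O(D)$ for an effective Cartier divisor $D$ with
support $Z$. In particular, $D$ has nonnegative degree on every curve
contracted by $\ev_3$.

The negativity lemma \cite[Lemma~3.39]{KM} says the following. For a proper
birational morphism of normal varieties, a nonzero effective exceptional
Cartier divisor has negative degree on some contracted curve. Apply this to the
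Stein factorization of $\ev_3$. We conclude that $\ev_3$ is generically finite
on some component of some $\Delta_e\subseteq Z$.

Let $\gamma$ be the $(\dim M-1)$st cup power of an ample class on $X$. Then
$\int_{\Delta_e}\ev_3^*\gamma>0$. By the splitting formula \cite{FP}, this
means that
\[
\sum_w\langle\sigma_u,\sigma_v,\sigma_{w^\vee}\rangle_{d-e}\,
\langle\sigma_w,\gamma\rangle_e>0 .
\]
So $d-e$ is a degree of $\sigma_u*\sigma_v$, and
$\langle\sigma_w,\gamma\rangle_e\ne0$ for some $w$. By the divisor axiom, $e$
is a degree of $\sigma_{s_i}*\sigma_w$. Now (\ref{chev}) gives $e=\beta^\vee$
with $\beta\in R_X$.
\end{proof}

One might hope for a common generalization of Theorems~\ref{descent} and
\ref{coroot}, in which every term of non-minimal degree lies below a term of
smaller degree in the Bruhat order. This is false. On $Fl(5)$, in one-line
notation, (\ref{chev}) gives
\begin{align*}
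\sigma_{s_1}*\sigma_{s_1}&=\sigma_{31245}+q_1, &
\sigma_{s_1}*\sigma_{31245}&=\sigma_{41235}+q_1\sigma_{13245},\\
\sigma_{s_1}*\sigma_{41235}&=\sigma_{51234}+q_1\sigma_{14235}, &
\sigma_{s_1}*\sigma_{13245}&=\sigma_{31245}+\sigma_{23145}.
\end{align*}
Therefore
\[
\sigma_{31245}*\sigma_{31245}
=\sigma_{51234}+q_1\sigma_{14235}+q_1\sigma_{23145},
\]
while $23145\not\le51234$. In particular, dominance cannot be dropped from
Theorem~\ref{descent}.

Theorem~\ref{main} is a closed formula only when the terms of $\pt*\sigma_v$
are known, as they are in the cominuscule case. We have not found a
combinatorial description of these terms in general.

\begin{problem}
Describe the terms of $\pt*\sigma_v$ combinatorially for every $G/P$.
\end{problem}

By Theorems~\ref{main} and \ref{class}, a solution for $IG(k,2n)$ would give
the upper endpoint of the interval of degrees. The lower endpoint is described
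explicitly in \cite{SW}.

\begin{problem}
Do Theorems~\ref{descent} and \ref{coroot} have analogues in quantum
$K$-theory?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bel} P.~Belkale, \emph{Rigid local systems and the multiplicative
eigenvalue problem}, Ann. of Math. 195 (2022); arXiv:2005.12457.

\bibitem{BKi1} P.~Belkale and J.~Kiers, \emph{Extremal rays in the Hermitian
eigenvalue problem for arbitrary types}, arXiv:1803.03350.

\bibitem{BKi2} P.~Belkale and J.~Kiers, \emph{Vertices in multiplicative
eigenvalue problem for arbitrary groups}, arXiv:2306.16676.

\bibitem{BKu} P.~Belkale and S.~Kumar, \emph{The multiplicative eigenvalue
problem and deformed quantum cohomology}, Adv. Math. 288 (2016);
arXiv:1310.3191.

\bibitem{BCF} A.~Bertram, I.~Ciocan-Fontanine and W.~Fulton, \emph{Quantum
multiplication of Schur polynomials}, J. Algebra 219 (1999), 728--746.

\bibitem{BCMP1} A.~Buch, P.-E.~Chaput, L.~Mihalcea and N.~Perrin,
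\emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm.
Sup\'er. 46 (2013).

\bibitem{BCMP2} A.~Buch, P.-E.~Chaput, L.~Mihalcea and N.~Perrin,
\emph{Positivity of minuscule quantum $K$-theory}, arXiv:2205.08630, version of
March 2026.

\bibitem{BCLM} A.~Buch, S.~Chung, C.~Li and L.~Mihalcea, \emph{Euler
characteristics in the quantum $K$-theory of flag varieties}, Selecta Math. 26
(2020); arXiv:1903.02215.

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of
Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants},
Internat. Math. Res. Notices (1996), 613--663.

\bibitem{Hei} J.~Heinloth, \emph{Uniformization of $\mathcal G$-bundles},
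Math. Ann. 347 (2010), 499--528.

\bibitem{Hof} N.~Hoffmann, \emph{On moduli stacks of $G$-bundles over a curve},
in Affine flag manifolds and principal bundles, Birkh\"auser, 2010.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling and M.~Shimozono,
\emph{A uniform model for Kirillov--Reshetikhin crystals I: Lifting the
parabolic quantum Bruhat graph}, Int. Math. Res. Not. (2015).

\bibitem{LLY} B.~Lian, K.~Liu and S.-T.~Yau, \emph{Mirror principle I}, Asian
J. Math. 1 (1997), 729--763.

\bibitem{Pos1} A.~Postnikov, \emph{Affine approach to quantum Schubert
calculus}, Duke Math. J. 128 (2005), 473--509.

\bibitem{Pos2} A.~Postnikov, \emph{Quantum Bruhat graph and Schubert
polynomials}, Proc. Amer. Math. Soc. 133 (2005), 699--709.

\bibitem{SW} R.~Shifler and C.~Withrow, \emph{Minimum quantum degrees for
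isotropic Grassmannians in types B and C}, arXiv:2004.00084.

\bibitem{Yong} A.~Yong, \emph{Degree bounds in quantum Schubert calculus},
Proc. Amer. Math. Soc. 131 (2003), 2649--2655. Our numbering follows
arXiv:math/0112133.

\end{thebibliography}
\end{document}
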